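\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ee}{\varepsilon}
\newcommand{\ff}{\mathcal{F}}
\newcommand{\uu}{\mathcal{U}}
\newcommand{\bi}{\mathbf{I}}
\newcommand{\bj}{\mathbf{J}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\con}{\smallfrown}

\begin{document}

\title[Growth rates for dense subsets of products]{Growth rates for dense subsets of products over van der Waerden sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_\ell$ be a subset of $\prod_{q<\ell}[n_q]$ of density at least $\delta$, for every $\ell$ in a van der Waerden set. Tyros showed that if $(n_q)_q$ grows fast enough, then there are sets $I_q\subseteq[n_q]$ of prescribed size $m_q$, or of prescribed structure, such that $\prod_{q<\ell}I_q\subseteq D_\ell$ for a van der Waerden set of levels $\ell$. His hypothesis forces $n_q$ to be a tower of height linear in $q$. We prove the theorem under a weaker hypothesis which, for sets of prescribed size, is a tower of bounded height in $M_q=m_0\cdots m_{q-1}$.

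We also obtain lower bounds and two exact thresholds. Write $n_q=m_qb_q^{M_q}$. For an infinite set of levels, the case treated by Todorcevic and Tyros, the critical value of the base $b_q$ is $\delta^{-2}$. For a $k$-term progression of levels it is the reciprocal of the optimal constant in $k$-fold recurrence. For a van der Waerden set of levels no bounded base suffices.
\end{abstract}
\maketitle

\section{Introduction}

By a theorem of E. Szemer\'edi \cite{Sz}, for every integer $k\meg2$ and every $0<\ee\mik1$ there is a least integer $\Sz(k,\ee)$ such that, whenever $n\meg\Sz(k,\ee)$, each subset of $[n]=\{1,\dots,n\}$ with at least $\ee n$ elements contains an arithmetic progression of length $k$. A set of positive integers is a \emph{van der Waerden set} if it contains progressions of all finite lengths. The present paper concerns the quantitative side of a density theorem for products of finite sets whose conclusion holds on such a set of levels.

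Let $(n_q)_{q\meg0}$ be a sequence of positive integers and put $X_\ell=\prod_{q<\ell}[n_q]$. A \emph{$\delta$-dense system} on a set $L$ of positive integers is a family $(D_\ell)_{\ell\in L}$ with $D_\ell\subseteq X_\ell$ and $|D_\ell|\meg\delta|X_\ell|$. The \emph{level set} of a sequence $\bi=(I_q)_q$ of nonempty sets $I_q\subseteq[n_q]$ is
\[
L(\bi)=\Big\{\ell\in L:\prod_{q<\ell}I_q\subseteq D_\ell\Big\}.
\]
S. Todorcevic and K. Tyros \cite{TT} established a density version of a partition theorem of C. A. Di Prisco, J. Llopis and S. Todorcevic \cite{DLT}: if $L$ is infinite and $(n_q)_q$ grows fast enough in terms of $\delta$ and $(m_q)_q$, then $L(\bi)$ is infinite for some $\bi$ with $|I_q|=m_q$. Tyros \cite[Theorem 6]{Ty} then showed that $L(\bi)$ can be made a van der Waerden set when $L$ is one, and that each $I_q$ can be taken from a prescribed family of the following kind.

\begin{defn}[\cite{Ty}]
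A family $\ff$ of nonempty finite sets of positive integers is \emph{uniformly density regular} if for each $0<\ee\mik1$ there is an integer $B$ such that a subset of relative density at least $\ee$ in an interval of at least $B$ positive integers always contains a member of $\ff$. We write $B(\ff,\ee)$ for the least such $B\meg1$.
\end{defn}

In both papers the hypothesis on $n_q$ forces $n_q\meg2^{n_0\cdots n_{q-1}}$. For sets of prescribed size the resulting bounds are towers of height $q+1$ in \cite{TT} and $6q+1$ in \cite{Ty}, and we know of no later improvement.

Our first result removes the dependence of $n_q$ on $n_0,\dots,n_{q-1}$. Let $N(\ff,\ee)$ be the largest number of members of $\ff$ inside an interval of length $B(\ff,\ee)$ and set, as in \cite{Ty},
\begin{equation}\label{e:theta}
\theta(\ff,\ee)=\frac{\ee}{4N(\ff,\ee/4)}.
\end{equation}

\begin{thm}\label{t:general}
Let $0<\delta\mik1$, let $(\ff_q)_q$ be a sequence of uniformly density regular families and let $0\mik r_2<r_3<\cdots$ be arbitrary integers. Put $\eta_0=\delta$ and
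\begin{equation}\label{e:rec}
\ee_q=\begin{cases}\Sz(k,\eta_q/6)^{-4}&\text{if }q=r_k\text{ for some }k,\\ \eta_q&\text{otherwise,}\end{cases}
\qquad \eta_{q+1}=\theta(\ff_q,\ee_q).
\end{equation}
Assume that $n_q\meg B(\ff_q,\ee_q/4)$ for all $q$. Then for every $\delta$-dense system on a van der Waerden set $L$ there are sets $I_q\in\ff_q$ with $I_q\subseteq[n_q]$ such that $L(\bi)$ is a van der Waerden set.
\end{thm}

Away from the indices $r_k$, the recursion \eqref{e:rec} is the one used in \cite{Ty} for a \emph{single} level. The whole cost of the infinitary conclusion is thus a sequence of corrections which may be placed as sparsely as we wish.

For sets of prescribed size we can say much more. Fix integers $m_q\meg2$, assume $n_q\meg m_q$, and define $M_q$ and the \emph{base} $b_q\meg1$ by
\begin{equation}\label{e:base}
M_q=\prod_{p<q}m_p\qquad\text{and}\qquad n_q=m_q\,b_q^{M_q},
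\end{equation}
where $M_0=1$. A \emph{box} is a sequence $(I_q)_q$ with $I_q\subseteq[n_q]$ and $|I_q|=m_q$. We call $(n_q)_q$ \emph{$\delta$-admissible} if for every $\delta$-dense system on a van der Waerden set, some box has a van der Waerden level set.

\begin{thm}\label{t:vdw}
Let $0<\delta<1$.
\begin{enumerate}
\item[(i)] The sequence $(n_q)_q$ is $\delta$-admissible provided that
\begin{enumerate}
\item[(a)] $n_q\meg2m_q(4/\delta)^{M_q}$ for all $q$, and
\item[(b)] for every $k\meg2$ there is $r\meg k$ such that
\[ n_q\meg2m_q\,\Sz(k,k^{-M_r})^{4M_q/M_r}\quad\text{for all }q\meg r. \]
\end{enumerate}
\item[(ii)] If $(n_q)_q$ is $\delta$-admissible, then $(b_q)_q$ is unbounded.
\item[(iii)] For every function $h$ with $h(q)\to\infty$ there is a $\delta$-admissible sequence such that $(b_q)_q$ is non-decreasing and $b_q\mik h(q)$ for all $q$ in a set of upper density one.
\end{enumerate}
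\end{thm}

Thus a non-decreasing base must tend to infinity, but there is no rate of divergence which it has to exceed for all large $q$. Part (i) can be made explicit by means of the bounds for $\Sz(k,\ee)$ due to W. T. Gowers \cite{G} and to J. Leng, A. Sah and M. Sawhney \cite{LSS}. A recent preprint of OpenAI \cite[Theorem 1.1]{O} asserts the stronger estimate
\begin{equation}\tag{QP}
\log\Sz(k,\ee)\mik C_k\big(2+\log(1/\ee)\big)^{C_k}\qquad(0<\ee\mik1).
\end{equation}
We use (QP) only where it appears as an explicit assumption.

\begin{cor}\label{c:bounds}
Let $0<\delta<1$ and let $h(q)\to\infty$ arbitrarily slowly. A sequence satisfying condition \textup{(a)} above is $\delta$-admissible if one of the following holds for all large $q$:
\begin{enumerate}
\item[(i)] $n_q\meg m_q\exp\exp\exp\big(h(q)M_q\big)$ \textup{(}by \cite{G}\textup{)};
\item[(ii)] $n_q\meg m_q\exp\exp\big(M_q^{h(q)}\big)$ \textup{(}by \cite{LSS}\textup{)};
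\item[(iii)] $n_q\meg m_q\exp\big(M_q^{h(q)}\big)$, assuming \textup{(QP)}.
\end{enumerate}
Moreover, assuming \textup{(QP)}, if $m_q\mik m$ and $n_q\meg\exp\exp(C^{q+1})$ for all $q$, where $C=C(m,\delta)$, then every $I_q$ can be taken to be an arithmetic progression of length $m_q$.
\end{cor}

For instance, when $m_q=2$ the tower of height $6q+1$ is replaced by $\exp\exp\exp(qh(q))$, and under (QP) by $\exp\exp(qh(q))$, while $C^{2^q}$ is insufficient for every constant $C$.

In the setting of \cite{TT} we find the exact threshold.

\begin{thm}\label{t:infinite}
Let $0<\delta<1$.
\begin{enumerate}
\item[(i)] For every $b>\delta^{-2}$ there is $K$, depending only on $b\delta^2$, with the following property. If $n_q\meg Km_qb^{M_q}$ for all $q$, then for every $\delta$-dense system on an infinite set, some box has an infinite level set.
\item[(ii)] If $\limsup_qb_q\mik\delta^{-2}$, then there is a $\delta$-dense system on a cofinite set for which the level set of every box has at most one element.
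\end{enumerate}
\end{thm}

The exact threshold can also be found for progressions of a fixed length $k\meg1$. Let $c_k(\delta)$ be the supremum of all $c$ for which there is an integer $N$ such that, given any events $A_1,\dots,A_N$ of probability at least $\delta$, the intersection $\bigcap_{i\in P}A_i$ has probability at least $c$ for some progression $P\subseteq[N]$ of length $k$. Szemer\'edi's Theorem gives $c_k(\delta)>0$, and independent events show that $c_k(\delta)\mik\delta^k$. Equality holds for $k=1,2$.

\begin{thm}\label{t:k}
Let $0<\delta<1$ and $k\meg1$.
\begin{enumerate}
\item[(i)] For every $b>1/c_k(\delta)$ there is $K$ with the following property. If $n_q\meg Km_qb^{M_q}$ for all $q$, then for every $\delta$-dense system on a van der Waerden set, the level set of some box contains a progression of length $k$.
\item[(ii)] If $\limsup_qb_q<1/c_k(\delta)$, then there is a $\delta$-dense system on a van der Waerden set for which no level set of a box contains a progression of length $k$.
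\end{enumerate}
\end{thm}

So the critical base is $\delta^{-1}$ for one level and $\delta^{-2}$ for two, and infinitely many levels cost no more than two. We have \emph{not} determined the exact threshold for van der Waerden level sets. The natural guess is that condition (b) of Theorem \ref{t:vdw} can be replaced by $b_q\to\infty$. We can neither prove nor refute this; see Remark \ref{r:open}.

The plan of intersecting later levels with those already selected comes from \cite{TT,Ty}. The tower in those papers arises from a pigeonhole argument over all subsets of a finite product. We avoid it by choosing one coordinate at a time, and we obtain the sharp base from a truncated form (Lemma \ref{l:step}) of the convexity argument of K\H{o}v\'ari, S\'os and Tur\'an \cite{KST} and Erd\H{o}s \cite{E}. Weak limits of indicator functions are a standard tool in recurrence; compare Bergelson's intersectivity lemma \cite{B}. The lower bounds adapt the deletion method, which is classical for the Erd\H{o}s box problem (see \cite{CPZ}). Unlike that of \cite{Ty}, our construction uses an ultrafilter, although the bounds are explicit.

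Section \ref{s:corr} contains the correlation lemmas and Section \ref{s:general} the proof of Theorem \ref{t:general}. The truncated inequality is proved in Section \ref{s:trunc}. The positive parts of Theorems \ref{t:vdw}, \ref{t:infinite} and \ref{t:k} are proved in Section \ref{s:upper} and the negative parts in Section \ref{s:lower}. Corollary \ref{c:bounds} is derived in Section \ref{s:bounds}.

\section{Correlation of measurable events along an ultrafilter}\label{s:corr}

All events in this section belong to a probability space $(\Omega,\Sigma,\mu)$. We start with a form of Markov's inequality.

\begin{fact}\label{f:markov}
If the average measure of the events $(A_i)_{i\in J}$, $J$ finite, is at least $2\alpha$, then the set of points lying in at least $\alpha|J|$ of them has measure at least $\alpha$.
\end{fact}

The next lemma is taken from \cite[Section 4]{Ty}, with a slightly weaker assumption on $n$.

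\begin{lem}\label{l:family}
Let $\ff$ be uniformly density regular, $0<\ee\mik1$ and $n\meg B(\ff,\ee/4)$. If the average measure of $A_1,\dots,A_n$ is at least $\ee$, then $\mu(\bigcap_{i\in I}A_i)\meg\theta(\ff,\ee)$ for some $I\in\ff$ with $I\subseteq[n]$.
\end{lem}
\begin{proof}
Put $B=B(\ff,\ee/4)$ and cover $[n]$ by $\lceil n/B\rceil\mik2n/B$ subintervals of length $B$. On one of them, say $J$, the average measure is at least $\ee/2$. By Fact \ref{f:markov}, the points $\omega$ for which $\{i\in J:\omega\in A_i\}$ contains a member of $\ff$ form a set of measure at least $\ee/4$. Since $J$ contains at most $N(\ff,\ee/4)$ members of $\ff$, the result follows.
\end{proof}

By van der Waerden's Theorem \cite{vW}, if a van der Waerden set is split into finitely many parts, then one part is again a van der Waerden set. Hence every van der Waerden set belongs to an ultrafilter consisting of van der Waerden sets. We call it a \emph{van der Waerden ultrafilter}.

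Given a non-principal ultrafilter $\uu$ and $L\in\uu$, the phrase ``for almost all $\ell$'' means for all $\ell$ in some member of $\uu$ contained in $L$. If $\mu(A_\ell)\meg\ee$ for almost all $\ell$, then the indicator functions of the $A_\ell$ converge weakly in $L^2(\mu)$ along $\uu$. The limit $f$ satisfies
\begin{equation}\label{e:weak}
0\mik f\mik1,\qquad\int f\,d\mu\meg\ee,\qquad\lim_{\ell\to\uu}\int_{A_\ell}g\,d\mu=\int fg\,d\mu\quad\text{for all }g\in L^2(\mu).
\end{equation}

\begin{lem}\label{l:ap}
Let $\uu$ be a van der Waerden ultrafilter, $L\in\uu$, $k\meg2$ and $0<\ee\mik1$. If $\mu(A_\ell)\meg\ee$ for almost all $\ell$, then there is a progression $P\subseteq L$ of length $k$ such that, for almost all $\ell$,
\[
\mu\Big(A_\ell\cap\bigcap_{p\in P}A_p\Big)\meg4\,\Sz(k,\ee/6)^{-4}.
\]
\end{lem}
\begin{proof}
Set $S=\Sz(k,\ee/6)$. A singleton contains no progression of length $k$, so $S>6/\ee$. Let $f$ be as in \eqref{e:weak} and put $G=\{f\meg\ee/2\}$. Then $\int_Gf\,d\mu\meg\ee/2$, so $\mu(A_\ell\cap G)\meg\ee/3$ for almost all $\ell$. We pick a progression $Q\subseteq L$ of length $S$ consisting of such $\ell$.

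By Fact \ref{f:markov}, the points lying in at least $\ee S/6$ of the sets $A_\ell\cap G$, $\ell\in Q$, form a set of measure at least $\ee/6$. Each such point lies in $C_P=G\cap\bigcap_{p\in P}A_p$ for one of the at most $S^2/2$ progressions $P\subseteq Q$ of length $k$. Hence $\mu(C_P)\meg\ee/(3S^2)$ for some $P$, and
\[
\lim_{\ell\to\uu}\mu(A_\ell\cap C_P)=\int_{C_P}f\,d\mu\meg\frac{\ee^2}{6S^2}>\frac{6}{S^4}.\qedhere
\]
\end{proof}

\begin{lem}\label{l:pair}
Let $\uu$ be a non-principal ultrafilter, $L\in\uu$ and $0<\ee\mik1$. If $\mu(A_\ell)\meg\ee$ for almost all $\ell$, then there are arbitrarily large $s\in L$ such that
\begin{equation}\label{e:pair}
\mu(A_s\cap A_\ell)-\frac\ee2\,\mu(A_s)\meg\frac{\ee^2}4\quad\text{for almost all }\ell.
\end{equation}
\end{lem}
\begin{proof}
Let $f$ be as in \eqref{e:weak} and $a=\int f\,d\mu\meg\ee$. Letting first $\ell$ and then $s$ tend to $\uu$, the left-hand side of \eqref{e:pair} converges to $\int f^2d\mu-\ee a/2\meg a(a-\ee/2)\meg\ee^2/2$.
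\end{proof}

\section{Proof of Theorem \ref{t:general}}\label{s:general}

We need some more notation. Let $Y_r=\prod_{q\meg r}[n_q]$ and let $\mu$ denote the uniform product measure on any of these spaces. All subsets of $Y_r$ considered below depend on finitely many coordinates. For $A\subseteq Y_r$, $s\meg r$ and $x\in\prod_{r\mik q<s}[n_q]$ we write $A_x=\{y\in Y_s:x^\con y\in A\}$, where $x^\con y$ is the concatenation. For a sequence $\bi=(I_q)_{r\mik q<s}$ of nonempty sets $I_q\subseteq[n_q]$ we put
\begin{equation}\label{e:section}
A[\bi]=\bigcap\Big\{A_x:x\in\prod_{r\mik q<s}I_q\Big\}.
\end{equation}
Notice that $(A\cap A')[\bi]=A[\bi]\cap A'[\bi]$ and $A[\bi][\bj]=A[\bi^\con\bj]$.

Suppose that a $\delta$-dense system $(D_\ell)_{\ell\in L}$ and a non-principal ultrafilter $\uu\ni L$ are given. We identify $D_\ell$ with the cylinder over it in $Y_0$. For finite $F\subseteq L$ we set $D_F=\bigcap_{p\in F}D_p$, with $D_\varnothing=Y_0$.

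\begin{defn}
A \emph{condition of height $r$} is a pair $(\bi,F)$, where $\bi=(I_q)_{q<r}$ is as above and $F\subseteq L$ is finite. It is \emph{$\ee$-large}, where $\ee>0$, if
\[ \mu\big((D_F\cap D_\ell)[\bi]\big)\meg\ee\quad\text{for almost all }\ell. \]
A condition $(\bi',F')$ \emph{extends} $(\bi,F)$ if $\bi$ is an initial segment of $\bi'$ and $F\subseteq F'$.
\end{defn}

The empty condition is $\delta$-large. If $(\bi,F)$ is $\ee$-large and has height at least $p\in F$, then $D_p[\bi]\neq\varnothing$, which means that $\prod_{q<p}I_q\subseteq D_p$. This gives the following.

\begin{fact}\label{f:limit}
Let $(\bi_i,F_i)$, $i\meg0$, be conditions of unbounded heights, each extending the previous one and each $\ee$-large for some $\ee>0$. If $\bi$ is the union of the sequences $\bi_i$, then $\bigcup_iF_i\subseteq L(\bi)$.
\end{fact}

Applying Lemma \ref{l:ap} to the sets $A_\ell=(D_F\cap D_\ell)[\bi]$, we can add a progression of levels without changing the height.

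\begin{cor}\label{c:insert}
Assume that $\uu$ is a van der Waerden ultrafilter, $k\meg2$ and $(\bi,F)$ is $\ee$-large. Then $(\bi,F\cup P)$ is $4\,\Sz(k,\ee/6)^{-4}$-large for some progression $P\subseteq L$ of length $k$.
\end{cor}

\begin{proof}[Proof of Theorem \ref{t:general}]
Fix a van der Waerden ultrafilter containing $L$. Starting from the empty condition, we construct for each $q$ an $\eta_q$-large condition of height $q$ extending the previous one.

Let $(\bi,F)$ be the condition of height $q$. If $q=r_k$, we first add to $F$ a progression of length $k$ by Corollary \ref{c:insert}. In either case the condition is now $\ee_q$-large. So for almost all $\ell$ the sections $(D_F\cap D_\ell)[\bi]_i$, $i\in[n_q]$, have average measure at least $\ee_q$. By Lemma \ref{l:family} there is $I\in\ff_q$, contained in $[n_q]$, over which these sections intersect in measure at least $\eta_{q+1}$. There are finitely many possibilities for $I$, so a single set $I_q$ works for almost all $\ell$. Appending $I_q$ to $\bi$ completes the step.

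By Fact \ref{f:limit}, the level set of $(I_q)_q$ contains a progression of length $k$ for every $k$.
\end{proof}

\section{A truncated convexity inequality}\label{s:trunc}

In Sections \ref{s:trunc}--\ref{s:lower} the notation \eqref{e:base} is in force and every set $I_q$ has $m_q$ elements. We write $t_+=\max\{t,0\}$.

\begin{fact}\label{f:kst}
Let $C_1,\dots,C_n$ be events of average measure $\beta$ and let $I$ be a uniformly random $m$-element subset of $[n]$. Then $\ave_I\,\mu(\bigcap_{i\in I}C_i)\meg(\beta-m/n)_+^m$.
\end{fact}
\begin{proof}
A point lying in exactly $j$ of the events belongs to the intersection with probability $\binom jm/\binom nm\meg(j/n-m/n)_+^m$. Integrate and apply Jensen's inequality.
\end{proof}

For $r\mik s$, $A\subseteq Y_r$ and $\lambda\meg0$ we define
\begin{equation}\label{e:phi}
\Phi^s_\lambda(A)=\ave_{x\in\prod_{r\mik q<s}[n_q]}\big(\mu(A_x)-\lambda\big)_+.
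\end{equation}
Thus $\Phi_0^s(A)=\mu(A)$, and $\Phi^s_\lambda(A)=(\mu(A)-\lambda)_+$ when $r=s$. The main point of this section is that $\Phi^s_\lambda$ obeys the same recursion as the measure, while the truncation height $\lambda$ suffers no loss at all.

\begin{lem}\label{l:step}
Let $r<s$, $A\subseteq Y_r$ and $\lambda\meg0$, and write $m=m_r$ and $n=n_r$. Then there is an $m$-element set $I\subseteq[n]$ such that
\[
\Phi^s_{\lambda^m}(A[I])\meg\Big(\Phi^s_\lambda(A)-\frac mn\Big)_+^m.
\]
\end{lem}
\begin{proof}
Let $I$ be uniformly random. Fix $x\in\prod_{r<q<s}[n_q]$ and put $C_i=A_{i^\con x}$, so that $A[I]_x=\bigcap_{i\in I}C_i$. We set
\[
S=\{i\in[n]:\mu(C_i)>\lambda\},\quad\alpha=\frac{|S|}n,\quad\beta=\frac1n\sum_{i\in S}\mu(C_i),\quad\varphi(x)=\beta-\lambda\alpha.
\]
Then $\ave_x\varphi(x)=\Phi^s_\lambda(A)$. The probability that $I\subseteq S$ is at most $\alpha^m$. Applying Fact \ref{f:kst} with $C_i$ replaced by the empty set for $i\notin S$, we obtain
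\[
\ave_I\big(\mu(A[I]_x)-\lambda^m\big)_+\meg\ave_I\,\mathbf 1_{\{I\subseteq S\}}\big(\mu(A[I]_x)-\lambda^m\big)\meg\Big(\beta-\frac mn\Big)_+^m-(\lambda\alpha)^m.
\]
If $\varphi(x)>m/n$, then $\beta-m/n$ is the sum of the non-negative numbers $\varphi(x)-m/n$ and $\lambda\alpha$, and so the right-hand side is at least $(\varphi(x)-m/n)^m$. Therefore, in all cases,
\[
\ave_I\big(\mu(A[I]_x)-\lambda^m\big)_+\meg\Big(\varphi(x)-\frac mn\Big)_+^m.
\]
Averaging over $x$ and using Jensen's inequality, we see that the desired bound holds on average over $I$.
\end{proof}

\begin{lem}\label{l:iterate}
Let $r\mik s$, $\lambda\meg0$, $\ee>0$ and $0<\tau\mik1/2$, and put $\ee'=(1-\tau)^2\ee$. Assume that
\begin{equation}\label{e:size}
n_q\meg\tau^{-1}m_q\,(1/\ee')^{M_q/M_r}\quad\text{whenever }r\mik q<s.
\end{equation}
If $A\subseteq Y_r$ and $\Phi^s_\lambda(A)\meg\ee$, then there is $\bi=(I_q)_{r\mik q<s}$ with
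\[ \mu(A[\bi])\meg\lambda^{M_s/M_r}+(\ee')^{M_s/M_r}. \]
\end{lem}
\begin{proof}
Put $e_q=M_q/M_r$, $\alpha_r=\ee$ and $\alpha_{q+1}=(1-\tau)^{1/e_q}\alpha_q$. Since $e_q\meg2^{q-r}$, we have $\alpha_q\meg\ee'$ for all $q\meg r$. We choose the sets $I_q$ inductively so that
\[
\Phi^s_{\lambda^{e_q}}\big(A[(I_p)_{r\mik p<q}]\big)\meg\alpha_q^{e_q}.
\]
For $q=r$ this is our assumption. If it holds for some $q<s$, then $m_q/n_q\mik\tau\alpha_q^{e_q}$ by \eqref{e:size}, and Lemma \ref{l:step} gives $I_q$ with the lower bound $\big((1-\tau)\alpha_q^{e_q}\big)^{m_q}=\alpha_{q+1}^{e_{q+1}}$. The case $q=s$ yields the conclusion.
\end{proof}

We apply the lemma with $\lambda=0$ to each of the sets $(D_F\cap D_\ell)[\bi]$. As only finitely many outcomes are possible, one of them occurs for almost all $\ell$, and we arrive at the following.

\begin{cor}\label{c:extend}
Under assumption \eqref{e:size}, every $\ee$-large condition $(\bi,F)$ of height $r$ has an $(\ee')^{M_s/M_r}$-large extension $(\bi',F)$ of height $s$.
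\end{cor}

\section{Proofs of the upper bounds}\label{s:upper}

\begin{proof}[Proof of Theorem \ref{t:vdw}\textup{(i)}]
Fix a $\delta$-dense system on a van der Waerden set $L$ and a van der Waerden ultrafilter containing $L$. Call a condition of height $r$ \emph{good} if it is $\ee$-large for some $\ee$ such that $n_q\meg2m_q(4/\ee)^{M_q/M_r}$ for all $q\meg r$. By (a), the empty condition is good. In view of Fact \ref{f:limit}, it is enough to extend any good condition of height $r$ to a good condition of greater height whose second component contains a progression of length greater than $r$.

Let $\ee$ witness that the condition is good and put $\rho=(\ee/4)^{1/M_r}$. We pick an integer $k>\max\{r,6/\rho\}$ and then, by (b), an integer $s\meg k$ such that
\begin{equation}\label{e:b}
n_q\meg2m_qS^{4M_q/M_s}\quad\text{for all }q\meg s,\quad\text{where }S=\Sz(k,k^{-M_s}).
\end{equation}
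Corollary \ref{c:extend} with $\tau=1/2$ gives a $\rho^{M_s}$-large extension of height $s$. Since $\rho^{M_s}\meg6k^{-M_s}$, Corollary \ref{c:insert} allows us to add a progression of length $k$ and obtain a $4S^{-4}$-large condition. By \eqref{e:b} this condition is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vdw}\textup{(iii)}]
Set $r_1=0$ and $\beta_1=\lceil8/\delta\rceil$. For $k\meg2$ choose an integer $r_k\meg k(r_{k-1}+1)$ so large that $h(q)\meg\beta_{k-1}$ whenever $q\meg r_k/k$, and put
\[ \beta_k=\max\big\{\beta_{k-1},\,2\,\Sz(k,k^{-M_{r_k}})^4\big\}. \]
Let $b_q=\beta_k$ for $r_k\mik q<r_{k+1}$. Then (a) holds, and (b) holds with $r=r_k$. Finally, $b_q=\beta_{k-1}\mik h(q)$ for $r_k/k\mik q<r_k$, and the union of these intervals has upper density one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:infinite}\textup{(i)}]
Choose $0<\tau\mik1/2$ with $(1-\tau)^4b\delta^2>1$, and set $K=1/\tau$ and $\rho_0=(1-\tau)^2\delta$. Since $b>\rho_0^{-2}$, there is $r_0$ such that
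\begin{equation}\label{e:r0}
b\meg256^{1/M_{r_0}}\rho_0^{-2}.
\end{equation}
Fix a $\delta$-dense system on an infinite set $L$ and a non-principal ultrafilter containing $L$. We construct integers $r_0<r_1<\cdots$ in such a way that, with $\rho_{i+1}=2^{-1/M_{r_i}}\rho_i$, there are successively extending $\rho_i^{M_{r_i}}$-large conditions $(\bi_i,F_i)$ of height $r_i$, where $F_i=\{r_1,\dots,r_i\}$. By Fact \ref{f:limit} this will finish the proof. The condition for $i=0$ is given by Corollary \ref{c:extend}, because $b\meg1/\rho_0$.

Assume that $(\bi_i,F_i)$ has been constructed, and write $r=r_i$, $\ee=\rho_i^{M_r}$ and $A_\ell=(D_{F_i}\cap D_\ell)[\bi_i]$. By Lemma \ref{l:pair} there is $s\in L$ with $s>r$ satisfying \eqref{e:pair}. The set $A_s$ depends only on the coordinates below $s$. Keeping in \eqref{e:phi} only those $x$ with $(A_s)_x=Y_s$, we get for almost all $\ell$
\[
\Phi^s_{\ee/2}(A_s\cap A_\ell)\meg\mu(A_s\cap A_\ell)-\frac\ee2\,\mu(A_s)\meg\frac{\ee^2}4.
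\]
Since $\sum_{j<i}1/M_{r_j}\mik2/M_{r_0}$, we have $\rho_i\meg4^{-1/M_{r_0}}\rho_0$. Hence \eqref{e:r0} gives $b\meg16^{1/M_r}\rho_i^{-2}$, and so
\[ n_q\meg2m_q(16/\ee^2)^{M_q/M_r}\quad\text{for all }q\meg r. \]
We may therefore apply Lemma \ref{l:iterate} to $A_s\cap A_\ell$ with $1/2$, $\ee/2$ and $\ee^2/4$ in place of $\tau$, $\lambda$ and $\ee$. It yields a sequence $\bj=(I_q)_{r\mik q<s}$, which we may take to be the same for almost all $\ell$, such that
\[
\mu\big((A_s\cap A_\ell)[\bj]\big)\meg(\ee/2)^{M_s/M_r}=\rho_{i+1}^{M_s}.
\]
We set $r_{i+1}=s$ and $\bi_{i+1}=\bi_i{}^\con\bj$, and the inductive step is complete.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:k}\textup{(i)}]
Choose $c$ with $1/b<c<c_k(\delta)$ and $0<\tau\mik1/2$ with $(1-\tau)^2c\meg1/b$, and set $K=1/\tau$. The set $L$ contains arbitrarily long progressions, so the definition of $c_k(\delta)$ gives a progression $P\subseteq L$ of length $k$ with $\mu(D_P)\meg c$. By Lemma \ref{l:iterate} with $r=0$, $s=\max P$ and $\lambda=0$, there is $\bi=(I_q)_{q<s}$ with $D_P[\bi]\neq\varnothing$. Every box extending $\bi$ has $P$ in its level set.
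\end{proof}

\section{Proofs of the lower bounds}\label{s:lower}

By an \emph{$r$-box} we mean a set $\prod_{q<r}I_q\subseteq X_r$ with $|I_q|=m_q$. It has $M_r$ points. Let $w_r|X_r|$ be the number of $r$-boxes.

\begin{fact}\label{f:count}
We have $\limsup_rw_r^{1/M_r}\mik\limsup_qb_q$.
\end{fact}
\begin{proof}
Let $b>\limsup_qb_q$ and choose $K$ with $n_q\mik Km_qb^{M_q}$ for all $q$. Then
\[
\frac1{n_q}\binom{n_q}{m_q}\mik\binom{n_q-1}{m_q-1}\mik\Big(\frac{en_q}{m_q-1}\Big)^{m_q-1}\mik\big(2eKb^{M_q}\big)^{m_q-1}.
\]
Now multiply over $q<r$. We have $\sum_{q<r}(m_q-1)M_q=M_r-1$. Since $M_q\to\infty$, we also have $\sum_{q<r}(m_q-1)=\sum_{q<r}(M_{q+1}-M_q)/M_q=o(M_r)$.
\end{proof}

The next fact is needed only in order to include the endpoint $\delta^{-2}$ in Theorem \ref{t:infinite}(ii).

\begin{fact}\label{f:negative}
Let $0<\delta<1$ and $2\mik m\mik n$. There are reals $0<\sigma<\delta<p<1$ and a random set $T\subseteq[n]$ which contains each point with probability $p$ and each $m$-element set with probability $\sigma^m$.
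\end{fact}
\begin{proof}
For $0<p<1$, give the set with indicator function $\xi\in\{0,1\}^n$ the mass
\[
\Big(1-\frac1{n^2}\sum_{i<j}(\xi_i-p)(\xi_j-p)\Big)\prod_ip^{\xi_i}(1-p)^{1-\xi_i}.
\]
This is a probability distribution with marginals $p$, and a given $m$-element set is contained in $T$ with probability $p^m\big(1-n^{-2}\binom m2(1-p)^2\big)$. The last quantity is less than $\delta^m$ at $p=\delta$, and hence also for $p$ slightly larger than $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:infinite}\textup{(ii)}]
Let $\sigma$, $p$ and $T$ be given by Fact \ref{f:negative} for $m=m_0$ and $n=n_0$, and fix $t$ with $\sigma/\delta<t<1$. By Fact \ref{f:count} there is $\ell_0\meg1$ such that
\begin{equation}\label{e:l0}
w_r\mik(t/\sigma)^{2M_r}\quad\text{for all }r\meg\ell_0,\qquad\text{and}\qquad\sum_{r\meg\ell_0}t^{M_r}\mik p-\delta.
\end{equation}
We construct inductively sets $D_\ell\subseteq X_\ell$, $\ell\meg\ell_0$, with the following properties.
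\begin{enumerate}
\item[(1)] $|D_\ell|\meg\delta|X_\ell|$.
\item[(2)] $D_\ell$ contains at most $(t/\sigma)^{M_\ell}|X_\ell|$ $\ell$-boxes.
\item[(3)] If $\ell_0\mik r<\ell$, $H\subseteq D_r$ is an $r$-box and $z\in\prod_{r\mik q<\ell}[n_q]$, then the set $H^\con z=\{x^\con z:x\in H\}$ is not contained in $D_\ell$.
\end{enumerate}
By (3), no box has two distinct levels $r<\ell$, so this will prove the theorem.

Assume that the sets $D_r$, $\ell_0\mik r<\ell$, have been chosen. Form a random set $R\subseteq X_\ell$ by placing independent copies of $T$ on the lines of $X_\ell$ in the direction of the coordinate $0$. For an $r$-box $H$ with $1\mik r\mik\ell$, a set of the form $H^\con z$ meets $M_r/m_0$ of these lines, each in $m_0$ points. Hence it lies in $R$ with probability $\sigma^{M_r}$.

Let $U$ be the number of triples $(r,H,z)$ as in (3) with $H^\con z\subseteq R$, and let $W$ be the number of $\ell$-boxes in $R$. By the inductive assumption (2) and by \eqref{e:l0},
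\[
\ave U\mik|X_\ell|\sum_{\ell_0\mik r<\ell}t^{M_r}\qquad\text{and}\qquad(\sigma/t)^{M_\ell}\,\ave W\mik t^{M_\ell}|X_\ell|.
\]
Since $\ave|R|=p|X_\ell|$, there is an outcome with
\begin{equation}\label{e:outcome}
|R|-U-(\sigma/t)^{M_\ell}W\meg\delta|X_\ell|.
\end{equation}
We obtain $D_\ell$ from $R$ by removing one point from each of the sets $H^\con z$ counted by $U$. Then (3) holds, and both (1) and (2) follow from \eqref{e:outcome}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:k}\textup{(ii)}]
Fact \ref{f:kst} with $m=2$ shows that $c_2(\delta)\meg\delta^2$, so the case $k=2$ is contained in Theorem \ref{t:infinite}(ii). Assume that $k\neq2$ and choose reals $c',c$ with
\[ c_k(\delta)<c'<c<1/\limsup_qb_q\mik1. \]
Put $\eta=c-c'$ and $\gamma=\eta(1-\delta)/2$.
\medskip

\noindent\textbf{Claim:} For every $N\meg k$ there are an integer $r=r(N)$ and sets $E^N_1,\dots,E^N_N\subseteq X_r$ of density at least $\delta$ such that $\bigcap_{i\in P}E^N_i$ contains no $r$-box for any progression $P\subseteq[N]$ of length $k$.

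\begin{proof}[Proof of the Claim]
As $c'>c_k(\delta)$, there are events $A_1,\dots,A_N$ of probability at least $\delta$ whose intersection along each such $P$ has probability less than $c'$. Let $T$ be the random set which equals $[N]$ with probability $\eta$, and otherwise equals $\{i:\omega\in A_i\}$ for an independent random point $\omega$. Then $T$ contains each $i$ with probability at least $\delta+2\gamma$, and each $P$ with probability at most $c$.

Take independent copies $(T_x)_{x\in X_r}$ of $T$ and set $R_i=\{x:i\in T_x\}$. Let $U$ count the pairs $(P,H)$ in which $H$ is an $r$-box contained in $\bigcap_{i\in P}R_i$. By Fact \ref{f:count},
\[ \ave U\mik N^2w_rc^{M_r}|X_r|=o(|X_r|)\quad\text{as }r\to\infty. \]
By Markov's inequality and the weak law of large numbers, for large $r$ there is an outcome with $U\mik\gamma|X_r|$ and $|R_i|\meg(\delta+\gamma)|X_r|$ for all $i$. For each pair $(P,H)$ counted by $U$ we remove one point of $H$ from all the sets $R_i$. The remaining sets are as required.
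\end{proof}

Now choose intervals $Q_N=\{a_N+1,\dots,a_N+N\}$, $N\meg k$, with $a_N\meg r(N)$ and, for $N>k$, $a_N\meg2\max Q_{N-1}+N$. Their union $L$ is a van der Waerden set. We let $D_{a_N+i}$ be the cylinder over $E^N_i$ in $X_{a_N+i}$.

Suppose that $x<y<z$ is a progression in $L$ with $z\in Q_N$ and $N>k$. Then $y>z/2>\max Q_{N-1}$, so $y\in Q_N$. Next, $x>y-N>\max Q_{N-1}$, so $x\in Q_N$. Since $k\neq2$, it follows that every progression of length $k$ in $L$ lies in a single interval $Q_N$. By the Claim it is not contained in the level set of any box.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:vdw}\textup{(ii)}]
If $(b_q)_q$ is bounded, then $\limsup_qb_q<\delta^{-k}\mik1/c_k(\delta)$ for some $k$, and Theorem \ref{t:k}(ii) applies.
\end{proof}

\section{Explicit bounds}\label{s:bounds}

We will use two known estimates. Gowers \cite[Theorem 18.2]{G} proved that $\Sz(k,\ee)\mik\exp\exp(\ee^{-C_k})$ for $\ee\mik1/2$. Leng, Sah and Sawhney \cite{LSS} proved that for every $k\meg5$ there is $\kappa>0$ such that a subset of $[N]$ without progressions of length $k$ has $O_k\big(N\exp(-(\log\log N)^{\kappa})\big)$ elements. Since $\Sz(k,\ee)$ is non-decreasing in $k$, these two estimates and (QP) give respectively
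\begin{equation}\label{e:three}
\log\Sz(k,k^{-x})\mik\exp\exp(Cx),\qquad\exp(x^C),\qquad x^C
\end{equation}
for all $k\meg2$ and $x\meg2$, with $C$ depending only on $k$.

\begin{proof}[Proof of Corollary \ref{c:bounds}]
The number $\Sz(k,k^{-M_q})$ is at least $2$ and is non-decreasing in $q$. Hence condition (b) of Theorem \ref{t:vdw} holds as soon as, for every $k$,
\[
\log(n_q/m_q)\meg5M_q\log\Sz(k,k^{-M_q})\quad\text{for all large }q.
\]
Because $h(q)\to\infty$, this follows in each of the three cases from the corresponding bound in \eqref{e:three} with $x=M_q$.

For the last assertion, let $\ff_q$ be the family of progressions of length $m_q\mik m$. Then $B(\ff_q,\ee)\mik\Sz(m,\ee)$ and $N(\ff_q,\ee)\mik\Sz(m,\ee)^2$. Put $u(\ee)=2+\log(1/\ee)\meg2$. By (QP) there are constants $a=a(m)\meg1$ and $a_k\meg1$, $k\meg2$, such that for all $0<\ee\mik1$ and all $q$,
\[
\log B(\ff_q,\ee/4)\mik u(\ee)^a,\quad u\big(\theta(\ff_q,\ee)\big)\mik u(\ee)^a,\quad u\big(\Sz(k,\ee/6)^{-4}\big)\mik u(\ee)^{a_k}.
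\]
Choose the integers $r_k$ so that $a_2\cdots a_k\mik2^{r_k}$ for all $k$. Then \eqref{e:rec} gives $u(\ee_q)\mik u(\delta)^{(2a)^q}$, whence
\[ B(\ff_q,\ee_q/4)\mik\exp\exp\big((2a)^{q+1}\log u(\delta)\big). \]
Theorem \ref{t:general} completes the proof.
\end{proof}

\begin{rem}\label{r:open}
For regularly growing sequences a gap remains between the necessary condition $b_q\to\infty$ and the sufficient one, which under (QP) reads $\log b_q\meg M_q^{h(q)}$. In the proof of Theorem \ref{t:vdw}(i), a progression is selected at height $s$ among events of measure $\rho^{M_s}$. If the loss in Lemma \ref{l:ap} were polynomial in $\ee$ for each $k$, the same proof would show that (a) together with $b_q\to\infty$ implies admissibility. However, already $c_3(\ee)$ is not bounded below by any fixed power of $\ee$, by an example of Bergelson, Host and Kra based on Behrend's sets \cite{BHK}. A proof of the natural guess would therefore have to use more about the events $(D_F\cap D_\ell)[\bi]$ than their measure.
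\end{rem}

\end{document}
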